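\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ent}{Ent}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\EE}{\mathcal{E}}

\title{Cantor Sets of Algebraic Entropies in Pinched Negative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper is about the numbers which occur as minimal growth rates of negatively curved groups. Let $S$ be a finite generating set of a group $\Gamma$, and let $B_S(k)$ be the ball of radius $k$ for the word metric. We set
\begin{equation}\label{def}
\Ent_S\Gamma=\lim_{k\to\infty}\frac1k\log|B_S(k)|=\inf_{k\geq1}\frac1k\log|B_S(k)|,
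\qquad \Ent\Gamma=\inf_S\Ent_S\Gamma .
\end{equation}
The number $\Ent\Gamma$ is the algebraic entropy of $\Gamma$, and $S$ is called \emph{optimal} if $\Ent_S\Gamma=\Ent\Gamma$. Gromov \cite{Gr} asked whether $\Ent\Gamma$ can vanish for a group of exponential growth. It can \cite{Wi}, even for a finitely presented group \cite{SS}, but negative curvature forbids it.

For $n\geq2$ and $a\geq1$, let $\EE(n,a)$ be the set of the numbers $\Ent\pi_1(M)$, where $M$ is a complete Riemannian $n$-manifold with sectional curvature $-a^2\leq K\leq-1$ and finitely generated fundamental group. Besson, Courtois and Gallot \cite{BCG} proved that $\EE(n,a)$ misses an interval $(0,C(n,a))$; see \cite{BF} and \cite{DKL} for other proofs and refinements. Later work suggests that this gap might be the first of many. Fujiwara and Sela \cite{FS} showed that the numbers $\Ent_S\Gamma$ form a well-ordered set when $\Gamma$ is a hyperbolic group, so that $\Gamma$ has an optimal generating set. Fujiwara \cite{Fu} extended this to a class containing the fundamental groups of pinched negatively curved manifolds of finite volume.

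We show that this picture breaks down in the generality of \cite{BCG}, and we determine when $\EE(n,a)$ is countable.

\begin{theo}\label{main}
If $n\geq4$ and $a>1$, then for every $h>0$ the set $\EE(n,a)\cap[h,+\infty)$ contains a Cantor set. If $n\leq3$ or $a=1$, then $\EE(n,a)$ is countable.
\end{theo}

So, for any pinching however close to $1$, there are $4$-manifolds whose groups have a transcendental, and indeed non-computable, minimal growth rate $e^{\Ent\Gamma}$. The groups which we use for theorem \ref{main} do have optimal generating sets. Other members of the same family do not.

\begin{theo}\label{second}
Let $n\geq4$ and $a>1$. There are complete $n$-manifolds with $-a^2\leq K\leq-1$ whose fundamental groups are finitely generated and have no optimal generating set. These groups fall into continuum many isomorphism classes, and some of them are not Hopfian.
\end{theo}

\begin{remark}
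The difficulty in theorem \ref{main} is the infimum over $S$. Continuum many values of $\Ent_S\Gamma$, with $S$ prescribed, are known for small cancellation groups \cite{Er}. But adding a relation may lower every $\Ent_S\Gamma$ and leave $\Ent\Gamma$ unchanged, and this is what happens for almost every group of our family (proposition \ref{thick}).
\end{remark}

We start from a hyperbolic $4$-manifold with finitely generated fundamental group and with a family of cusps indexed by $\ZZ$, and we close the cusps belonging to a subset $J\subset\ZZ$. The main step is to prove that, when $J$ is sparse, the resulting group is equationally Noetherian. For this we let it act on a second space, a $\mathrm{CAT}(-1)$ complex of bounded geometry, and we use a criterion of Groves and Hull \cite{GH}. An optimal generating set then exists by \cite{Fu}, and Sambusetti's growth tightness theorem \cite{Sa} shows that the algebraic entropy decreases strictly as the sparse set $J$ increases.

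Several ingredients come from earlier work. Finitely generated Kleinian groups with infinitely many cusps were discovered by Kapovich and Potyagailo \cite{KP}; see also \cite{BM}. Section \ref{s-klein} is a variant of their construction, arranged so that the ambient group is word hyperbolic. Kapovich \cite{Ka} closed such cusps by orbifolds in order to produce unbounded torsion. We use the same warped product after unwrapping the cusps, so that no torsion appears. Varying the relations independently along the levels of a map to $\ZZ$ goes back to Leary \cite{Le}, and Kropholler and Vigolo \cite{KV} used this to obtain uncountably many groups acting uniformly properly on hyperbolic spaces. Abstract groups of uniform exponential growth without optimal generating set were found in \cite{Sa}.

We do not settle two larger questions raised by \cite{BCG}: whether $C(n,a)$ can be chosen independently of $a$, and whether uniform exponential growth persists in nonpositive curvature.

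\section{Preliminaries}

We recall three results on groups and one on Coxeter complexes.

\begin{theo}[Sambusetti \cite{Sa}]\label{tight}
Let $\Gamma$ be a finitely generated nontrivial free product, other than the infinite dihedral group. Let $\Gamma\to\bar\Gamma$ be a surjective homomorphism which is not injective. Then for every finite generating set $S$ of $\Gamma$, with image $\bar S$, we have $\Ent_{\bar S}\bar\Gamma<\Ent_S\Gamma$.
\end{theo}

A group is \emph{equationally Noetherian} if every system of equations in finitely many variables has the same solutions in that group as some finite subsystem.

\begin{theo}[Fujiwara \cite{Fu}]\label{fuji}
Let $\Gamma$ be a group which is not virtually cyclic and is hyperbolic relative to finitely many proper subgroups, each finitely generated and equationally Noetherian. Then the numbers $\Ent_S\Gamma$ form a well-ordered set. In particular $\Gamma$ has an optimal generating set.
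\end{theo}

Fix a non-principal ultrafilter $\omega$ on $\NN$. Let $\Gamma$ act isometrically on a metric space $Y$, let $H$ be a group with a finite generating set $T$, and let $\rho_k:H\to\Gamma$ be homomorphisms. Their \emph{stable kernel} is the set of $g\in H$ such that $\rho_k(g)=1$ for $\omega$-almost every $k$. The sequence is \emph{non-divergent} if
$$\lim_\omega\ \inf_{y\in Y}\ \max_{s\in T}\ d(y,\rho_k(s)y)<\infty .$$

\begin{theo}[Groves--Hull \cite{GH}]\label{gh}
Let $\Gamma$ have a non-elementary acylindrical action on a Gromov hyperbolic geodesic space. Assume that, for every finitely generated group $H$ and every non-divergent sequence $\rho_k:H\to\Gamma$, the stable kernel is contained in $\ker\rho_k$ for $\omega$-almost every $k$. Then $\Gamma$ is equationally Noetherian.
\end{theo}

The Davis complex of a Coxeter system has the Cayley graph as its $1$-skeleton. At each vertex it has one cell, a Coxeter polytope, for every subset of the generators which generates a finite group.

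\begin{theo}[Moussong, see {\cite[Chapter 12]{Da}}]\label{mous}
With Euclidean cells of edge length $1$, the Davis complex is $\mathrm{CAT}(0)$. Assume moreover that the system has no irreducible affine subsystem of rank at least $3$, and no two disjoint commuting subsystems which both generate infinite groups. Then, with hyperbolic cells of any sufficiently small edge length, the Davis complex is $\mathrm{CAT}(-1)$.
\end{theo}

\section{A Kleinian group with infinitely many cusps}\label{s-klein}

\subsection{A reflection group}

We use the hyperboloid model of $\HH^4$ in $\RR^{4,1}=\RR^{2,1}\oplus\RR^2$, and write $e_\alpha=(\cos\alpha,\sin\alpha)\in\RR^2$. Let $\HH^2\subset\HH^3$ be the subspaces corresponding to $\RR^{2,1}\subset\RR^{2,1}\oplus\RR e_0$. Let $D\subset\HH^3$ be a regular right-angled dodecahedron with one face, its base, lying in $\HH^2$ and having outward normal $-e_0$.

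The outward unit normals of $D$ have scalar products $(\sqrt5\,\nu\cdot\nu'-1)/(\sqrt5-1)$, where $\nu,\nu'$ run through the vertices of a regular icosahedron inscribed in the unit sphere. With $\tau=(1+\sqrt5)/2$, this gives $0$ for adjacent faces, $-\tau^2$ for opposite faces, and $-\tau$ for the other pairs of distinct faces. Hence the normals $c_1,\dots,c_5$ of the faces adjacent to the base lie in $\RR^{2,1}$. The normals of the six faces disjoint from the base can be written
$$u=\bar u+\eta_u e_0,\qquad \bar u\in\RR^{2,1},$$
where $\eta_u=\tau$ for five of them and $\eta_u=\tau^2$ for the last. We rotate these six vectors about $\HH^2$ by setting $u^\alpha=\bar u+\eta_ue_\alpha$. Then
\begin{equation}\label{gram}
\langle u^\alpha,c_i\rangle=\langle u,c_i\rangle,\qquad
\langle u^\alpha,v^\beta\rangle=\langle u,v\rangle-\eta_u\eta_v\big(1-\cos(\alpha-\beta)\big).
\end{equation}
Since $\tau^2>2$, there is $\theta\in(0,\pi/2)$ with $\tau^2(1-\cos\theta)=2$. Let $\mathcal V$ be the set of $29$ vectors formed by the $c_i$ and the $u^\alpha$, for $\alpha\in\{0,\theta,\pi,\pi+\theta\}$. We call the six vectors with a given $\alpha$ a \emph{cap}.

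For two distinct caps we have $1-\cos(\alpha-\beta)\geq1-\cos\theta$. By (\ref{gram}), vectors of distinct caps therefore have scalar product at most $-1$. Thus any two distinct vectors of $\mathcal V$ have scalar product $0$ or at most $-1$. Moreover an interior point $x$ of the base satisfies $\langle x,v\rangle<0$ for all $v\in\mathcal V$. So
$$P=\{x\in\HH^4:\ \langle x,v\rangle\leq0\ \text{for all } v\in\mathcal V\}$$
is a Coxeter polyhedron, and the following facts are classical \cite{Vi}. The reflections $\sigma_v$, $v\in\mathcal V$, generate a discrete group $W$. It is the right-angled Coxeter group in which distinct generators $\sigma_v,\sigma_{v'}$ commute exactly when $\langle v,v'\rangle=0$. Each orbit meets $P$ once, and the stabiliser of a point of $P$ is generated by the $\sigma_v$ which fix it.

Let $W_c$ be generated by the $\sigma_{c_i}$. Let $W_0$ be generated by $W_c$ and the caps $0,\pi$, and let $W_\theta$ be generated by $W_c$ and the caps $\theta,\pi+\theta$. The group $W_c$ is a cocompact lattice of $\HH^2$. The group $W_0$ is a cocompact lattice of $\HH^3$, whose polyhedron is the double of $D$ along its base. From the presentation,
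$$W=W_0*_{W_c}W_\theta .$$
Rotation by $-\theta$ gives an isomorphism $W_\theta\to W_0$ which is the identity on $W_c$. Together with the identity of $W_0$ it defines a retraction
$$q:W\longrightarrow W_0 .$$

\begin{lemma}\label{square}
The commutation graph of $W$ has no induced cycle of length $4$.
\end{lemma}

\begin{proof}
Vertices of distinct caps are not adjacent, so such a cycle meets at most two caps. The subgraph spanned by the $c_i$ and any two caps is isomorphic to the commutation graph of $W_0$. An induced $4$-cycle in it would give a subgroup $\ZZ^2$ in a cocompact lattice of $\HH^3$, which is impossible.
\end{proof}

\subsection{A finitely generated kernel}

By Agol's theorem \cite{Ag}, $W_0$ has a subgroup of finite index $G_0$ which is the fundamental group of a closed hyperbolic $3$-manifold fibring over the circle. Passing to a further finite cover, we assume that $G_0$ is normal in $W_0$. Let $\phi_0:G_0\to\ZZ$ be the corresponding surjection; its kernel is a closed surface group. We set $G_1=q^{-1}(G_0)$.

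\begin{lemma}\label{fg}
The kernel $N_1$ of $\phi_0\circ q:G_1\to\ZZ$ is finitely generated.
\end{lemma}

\begin{proof}
The group $G_1$ is normal of finite index in $W$, so it acts with finitely many orbits of edges on the Bass--Serre tree of $W_0*_{W_c}W_\theta$. The map $q$ sends each vertex stabiliser isomorphically onto $G_0$. Hence the vertex stabilisers in $N_1$ are isomorphic to $\ker\phi_0$, and are finitely generated.

The map $q$ sends each edge stabiliser onto a group $G_0\cap gW_cg^{-1}$ with $g\in W_0$. This is a closed surface group whose limit set is a circle. Suppose that it were contained in $\ker\phi_0$. It would have finite index there, because subgroups of infinite index in a closed surface group are free. But $\ker\phi_0$ is a nontrivial normal subgroup of $G_0$, so its limit set is the whole sphere, a contradiction.

Therefore $\phi_0\circ q$ is nonzero on every edge stabiliser, and each $G_1$-orbit of edges is a finite union of $N_1$-orbits. So $N_1$ acts cocompactly on a tree with finitely generated vertex stabilisers, and the lemma follows.
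\end{proof}

\subsection{The cusps}\label{cusps}

Fix a normal $u$ with $\eta_u=\tau$. It is orthogonal to exactly two of the $c_i$, say $c$ and $c'$, and these are orthogonal to each other. By (\ref{gram}) we have $\langle u^0,u^\theta\rangle=-1$. So $\xi=u^0+u^\theta$ is a null vector, and it represents a point at infinity. It is orthogonal to $u^0,u^\theta,c,c'$, and has negative scalar product with every other vector of $\mathcal V$. We set
$$W_\xi=\langle\sigma_{u^0},\sigma_{u^\theta}\rangle\times\langle\sigma_c\rangle\times\langle\sigma_{c'}\rangle,
\qquad p=\sigma_{u^0}\sigma_{u^\theta}.$$
Note that $q(p)=1$.

We pass to the half-space model $\{x_4>0\}$, with $\xi$ at infinity. In suitable coordinates the four walls through $\xi$ bound the region
$$Q=\{0\leq x_1\leq\tfrac12,\ x_2\geq0,\ x_3\geq0\},$$
the isometry $p$ is a unit translation in the direction $x_1$, and $P$ is obtained from $Q$ by removing finitely many half-balls.

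Fix an integer $\ell\geq1$. Choose small closed half-balls $B_1,\dots,B_{2\ell}$, centred on $\{x_4=0\}$, whose hyperbolic $1$-neighbourhoods are pairwise disjoint and contained in the interior of $P$. Put $y=(x_2^2+x_3^2+x_4^2)^{1/2}$, and choose $y_0$ so large that
$$U=\{y>y_0\}$$
misses these neighbourhoods and the closed half-balls removed from $Q$. The set $U$ is $W_\xi$-invariant, it equals $W_\xi(U\cap P)$, and the only faces of $P$ which it meets are the four through $\xi$. By the facts on $P$ recalled above,
\begin{equation}\label{precise}
gU\cap U=\emptyset\qquad\text{for } g\in W\setminus W_\xi ,
\end{equation}
and no translate of $U$ meets the $1$-neighbourhood of any $B_i$.

The abelianisation of $W$ is $(\ZZ/2)^{29}$. Its kernel $[W,W]$ is torsion-free and meets $W_\xi$ in $\langle p^2\rangle$. As $W$ is residually finite, there is a normal subgroup $G$ of finite index in $W$, contained in $G_1\cap[W,W]$, such that
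$$G\cap W_\xi=\langle p^m\rangle,$$
where $m\geq3$ is as large as we wish. Let $\phi:G\to\ZZ$ be a surjection proportional to $\phi_0\circ q$, choose $t\in G$ with $\phi(t)=1$, and set
$$N=\ker\phi,\qquad w_j=t^jp^mt^{-j}\quad(j\in\ZZ).$$
The group $N$ has finite index in $N_1$, so it is finitely generated. It contains every $w_j$, since $q(p)=1$.

\begin{lemma}\label{cosets}
The double cosets $Nt^jW_\xi$, $j\in\ZZ$, are pairwise distinct, and $N\cap t^jW_\xi t^{-j}=\langle w_j\rangle$.
\end{lemma}

\begin{proof}
If $t^i=gt^jw$ with $g\in N$ and $w\in W_\xi$, then $w\in G\cap W_\xi\subset N$. Applying $\phi$ gives $i=j$. The second assertion follows from $N\cap W_\xi=\langle p^m\rangle$ by conjugation.
\end{proof}

\begin{definition}
For $J\subset\ZZ$, let $R_J$ be the normal closure in $N$ of $\{w_j: j\in J\}$. With $F_\ell$ the free group of rank $\ell$, we set
$$N_J=N/R_J,\qquad \Gamma_J=N_J*F_\ell .$$
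\end{definition}

These groups are finitely generated, and an inclusion $J\subset J'$ gives a surjection $\Gamma_J\to\Gamma_{J'}$. Moreover
\begin{equation}\label{shift}
t^jR_Jt^{-j}=R_{J+j},\qquad\text{hence}\qquad \Gamma_{J+j}\cong\Gamma_J .
\end{equation}

\section{Closing the cusps}

\begin{proposition}\label{manifold}
Let $n\geq4$ and $a>1$. If $m$ is large enough, then for every $J\subset\ZZ$ the group $\Gamma_J$ is the fundamental group of a complete $n$-manifold with $-a^2\leq K\leq-1$.
\end{proposition}

\begin{proof}
Choose $\varepsilon\in(0,1)$ with $(1+\varepsilon)/(1-\varepsilon)\leq a^2$. It is enough to obtain $|K+1|\leq\varepsilon$, and then to multiply the metric by $1-\varepsilon$. By lemma \ref{warp} of the appendix, it is enough to do so for $n=4$.

Let $M=N\backslash\HH^4$. By (\ref{precise}) and lemma \ref{cosets}, the images $U_j$ of the sets $t^jU$ in $M$ are pairwise disjoint, and each is isometric to $\langle p^m\rangle\backslash U$.

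Write $(x_2,x_3,x_4)=yz$, where $z=(z_2,z_3,z_4)$ lies in the upper unit hemisphere. The hyperbolic metric becomes
$$\frac{|dz|^2}{z_4^2}+\frac1{z_4^2}\cdot\frac{dx_1^2+dy^2}{y^2}.$$
The first term is the metric of a hyperbolic plane, in which $1/z_4=\cosh s$, with $s$ the distance to the pole. Set
$$\vartheta=\frac{2\pi x_1}m,\qquad r=\log\frac m{\pi y},\qquad r_0=\log\frac m{\pi y_0}.$$
Then $U_j$ is the product $\HH^2\times\{r<r_0,\ \vartheta\in\RR/2\pi\ZZ\}$ with the metric
\begin{equation}\label{metric}
g_{\HH^2}+\cosh^2s\,\big(dr^2+f(r)^2d\vartheta^2\big),
\end{equation}
where $f(r)=e^r/2$. Note that $r_0\to\infty$ as $m\to\infty$.

Fix a smooth function $\chi:\RR\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,+\infty)$. For $r_0>3$ we now take instead
$$f(r)=\tfrac12\big(e^r-\chi(r-r_0)e^{-r}\big),\qquad 0\leq r<r_0 .$$
This function is $\sinh r$ for $r\leq r_0-2$ and $e^r/2$ for $r\geq r_0-1$. Hence $dr^2+f^2d\vartheta^2$ is a smooth metric on a disc $\Delta$, with curvature $-f''/f=-1+O(e^{-2r_0})$. By lemma \ref{warp}, for $m$ large, the metric (\ref{metric}) on $\HH^2\times\Delta$ satisfies $|K+1|\leq\varepsilon$.

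For every $j\in J$ we replace $U_j$ by a copy of $\HH^2\times\Delta$; the two metrics agree on the collar $\{r_0-1\leq r<r_0\}$. The resulting manifold is complete. Indeed $r$ is $1$-Lipschitz, so a path of finite length eventually stays either in the unmodified closed subset of $M$, or in one of the sets $\HH^2\times\{r\leq r_0-\frac13\}$, and these are complete. Each new piece is contractible and is attached along a collar whose fundamental group is generated by $w_j$. By van Kampen's theorem the fundamental group is $N_J$.

Finally, the half-spaces $B_1,\dots,B_{2\ell}$ embed in the unmodified part, together with their disjoint $1$-neighbourhoods. We remove their interiors and glue the boundary hyperplanes in pairs by isometries. The metric is hyperbolic near the glued hyperplanes, and remains complete. The fundamental group becomes $N_J*F_\ell$.
\end{proof}

\section{A hyperbolic complex and equations in $N_J$}

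The manifolds just constructed still have cusps, so the actions on their universal covers are not acylindrical. We therefore use another model of $N_J$.

\subsection{The complexes $Z_J$}

Let $\Sigma$ be the Davis complex of $W$. It is a cube complex with vertex set $W$, on which the torsion-free group $N$ acts freely. The vertices in $W_\xi$ span a subcomplex $A\cong\RR\times[0,1]^2$, which $p$ translates by two edges. Two translates of $A$ are equal or disjoint. By lemma \ref{cosets}, the images $A_j$ of the $t^jA$ in $N\backslash\Sigma$ are pairwise disjoint copies of $\partial\Pi\times[0,1]^2$, where $\Pi$ is a regular polygon with $2m$ sides.

Let $Z_J$ be obtained from $N\backslash\Sigma$ by attaching a prism $\Pi\times[0,1]^2$ along $A_j$ for every $j\in J$. Then $\pi_1(Z_J)=N_J$. No vertex or edge has been added, so the $1$-skeleton $Y_J$ of the universal cover of $Z_J$ is the quotient of the Cayley graph of $W$ by $R_J$.

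\begin{lemma}\label{cat}
With Euclidean cells, $Z_J$ is locally $\mathrm{CAT}(0)$. The graph $Y_J$ is Gromov hyperbolic, and the action of $N_J$ on it is acylindrical and non-elementary.
\end{lemma}

\begin{proof}
Let $W(m)$ be the Coxeter group obtained from $W$ by adding the relation $p^m=1$. The subsets of generators which generate a finite group in $W(m)$ but not in $W$ consist of $\sigma_{u^0}$, $\sigma_{u^\theta}$ and a subset of $\{\sigma_c,\sigma_{c'}\}$. Their Coxeter polytopes are the prism and its faces of the form $\Pi\times(\text{face of the square})$. So the link of a vertex of $Z_J$ is that of the Davis complex of $W(m)$ if the vertex lies in some $A_j$ with $j\in J$, and that of the Davis complex of $W$ otherwise.

Both Coxeter systems satisfy the additional hypothesis of theorem \ref{mous}. An irreducible affine system of rank at least $3$ has at least two pairs of generators with a finite exponent $\geq3$, and ours have at most one. Two disjoint commuting infinite subsystems would each contain a non-commuting pair, and this would contradict lemma \ref{square}.

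By the link condition \cite[Chapter II.5]{BH}, the complex $Z_J$ is locally $\mathrm{CAT}(0)$ with Euclidean cells, and locally $\mathrm{CAT}(-1)$ with small hyperbolic cells. It has finitely many shapes of cells. Its universal cover is thus $\mathrm{CAT}(-1)$ for the second metric, and is quasi-isometric to $Y_J$. Hence $Y_J$ is hyperbolic.

The graph $Y_J$ has valence $29$ and $N_J$ acts freely on its vertices. The number of elements moving a vertex by at most a given amount is therefore bounded independently of the vertex, so the action is proper and acylindrical. Since $q(w_j)=1$, the group $N_J$ maps onto $q(N)$, which has finite index in the surface group $\ker\phi_0$. So $N_J$ is neither finite nor virtually cyclic. An acylindrical action of such a group with unbounded orbits is non-elementary \cite[Theorem 1.1]{Os}.
\end{proof}

The next two lemmas say that the relations $w_j=1$ are independent, and that their effects are local. In both proofs we use Euclidean cells.

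\begin{lemma}\label{indep}
If $j\notin J$, then $w_j\notin R_J$. Consequently, if $J\subsetneq J'$, the surjection $\Gamma_J\to\Gamma_{J'}$ is not injective.
\end{lemma}

\begin{proof}
The conjugacy class of $w_j$ is represented by an edge loop in $A_j$ whose labels are alternately $u^0$ and $u^\theta$. At its vertices, the link in $Z_J$ is the link of the cube complex $\Sigma$. There $u^0$ and $u^\theta$ are non-adjacent vertices of an all-right spherical complex, so they are at distance at least $\pi$. The loop is thus a closed local geodesic in a complete locally $\mathrm{CAT}(0)$ space, and is not null-homotopic.
\end{proof}

\begin{lemma}\label{local}
For every $g\in N$ there is a finite set $I\subset\ZZ$ such that, for all $J\subset\ZZ$,
$$g\in R_J\ \Longrightarrow\ g\in R_{J\cap I}.$$
\end{lemma}

\begin{proof}
Represent $g$ by an edge loop of length $L$ at the base vertex $o$ of $N\backslash\Sigma$. The complex $Z_\ZZ$ is locally finite and has finitely many shapes, so it is a proper metric space. Its closed ball of radius $L$ about $o$ therefore meets only finitely many prisms. Let $I$ be the set of their indices.

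If $g\in R_J$, the loop lifts to a loop in the $\mathrm{CAT}(0)$ universal cover of $Z_J$. There it contracts along geodesics, within the ball of radius $L$ about its origin. The inclusion $Z_J\subset Z_\ZZ$ does not increase distances, so the projection of this homotopy lies in $Z_{J\cap I}$. Hence $g\in R_{J\cap I}$.
\end{proof}

\subsection{Sparse sets}

\begin{definition}
A set $J\subset\ZZ$ is \emph{sparse} if $J\cap(J+d)$ is finite for every $d\neq0$.
\end{definition}

For example, every set of powers of $2$ is sparse.

\begin{proposition}\label{noether}
If $J$ is sparse, then $N_J$ is equationally Noetherian.
\end{proposition}

\begin{proof}
By lemma \ref{cat} we may apply theorem \ref{gh} to the action on $Y_J$. Let $H$ be generated by a finite set $T$, and let $\rho_k:H\to N_J$ be non-divergent. There is a constant $L$ such that, for $\omega$-almost every $k$, some vertex $y_k$ of $Y_J$ is moved by at most $L$ by each $\rho_k(s)$, $s\in T$.

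We first put $\rho_k$ in a normal form. The vertices of $Y_J$ are the cosets $R_Jw$, $w\in W$. Let $\mathcal B$ be a finite set with $W=G\mathcal B$, and recall that $G=N\langle t\rangle$. Conjugating $\rho_k$ in $N_J$ does not change its kernel, so we may assume that
$$y_k=R_Jt^{j_k}b_k,\qquad j_k\in\ZZ,\quad b_k\in\mathcal B .$$
For $s\in T$ we have $\rho_k(s)y_k=R_Jt^{j_k}b_kv$ for some $v\in W$ of length at most $L$. Hence
$$\rho_k(s)=R_J\,t^{j_k}g_{s,k}t^{-j_k},\qquad g_{s,k}=b_kvb_k^{-1}\in N .$$
The elements $g_{s,k}$ range in a finite set. For almost every $k$ they are therefore equal to elements $g_s\in N$ independent of $k$. If $x$ is a word in $T^{\pm1}$, let $g_x\in N$ be the element obtained by substituting $g_s$ for $s$. By (\ref{shift}), there is a set of indices $k$ of full $\omega$-measure on which, for all words $x$,
\begin{equation}\label{kernel}
\rho_k(x)=1\quad\Longleftrightarrow\quad g_x\in R_{J-j_k}.
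\end{equation}

Let $J^*$ be the set of integers which belong to $J-j_k$ for almost every $k$. We claim that
\begin{equation}\label{incl}
J^*\subset J-j_k\qquad\text{for almost every }k .
\end{equation}
This is clear if $J^*$ has at most one element. If it contains two distinct integers $i$ and $i'$, then $i+j_k\in J\cap(J+i-i')$ for almost every $k$. This set is finite because $J$ is sparse. So $j_k$ is almost surely equal to a constant $j$, and then $J^*=J-j$. This proves (\ref{incl}).

Now let the word $x$ represent an element of the stable kernel, and let $I$ be the finite set given by lemma \ref{local} for $g_x$. For almost every $k$ we have both $g_x\in R_{J-j_k}$ and $(J-j_k)\cap I=J^*\cap I$. Hence $g_x\in R_{J^*}$. It follows that $\rho_k(x)=1$ for every $k$ for which (\ref{kernel}) and the inclusion in (\ref{incl}) hold. This set of indices has full measure and does not depend on $x$. So the hypothesis of theorem \ref{gh} is satisfied.
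\end{proof}

\section{Proof of the main theorems}

We first describe $\Ent\Gamma_J$ for sparse sets $J$, and for sets which contain long intervals. We use repeatedly that entropy does not increase when we pass to a quotient.

\begin{proposition}\label{strict}
If $J$ is sparse, then $\Gamma_J$ has an optimal generating set, and $\Ent\Gamma_{J'}<\Ent\Gamma_J$ for every $J'\supsetneq J$.
\end{proposition}

\begin{proof}
The group $\Gamma_J=N_J*F_\ell$ is not virtually cyclic, and is hyperbolic relative to $N_J$. This proper subgroup is finitely generated, and equationally Noetherian by proposition \ref{noether}. Theorem \ref{fuji} gives an optimal generating set $S$. Let $\bar S$ be its image in $\Gamma_{J'}$. By lemma \ref{indep} and theorem \ref{tight},
$$\Ent\Gamma_{J'}\leq\Ent_{\bar S}\Gamma_{J'}<\Ent_S\Gamma_J=\Ent\Gamma_J ,$$
as required.
\end{proof}

\begin{proposition}\label{thick}
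If $J$ contains arbitrarily long intervals, then $\Ent\Gamma_J=\Ent\Gamma_\ZZ$. If moreover $J\neq\ZZ$, then $\Gamma_J$ has no optimal generating set.
\end{proposition}

\begin{proof}
Let $I_b=\{-b,\dots,b\}$. The group $\Gamma_\ZZ$ is the direct limit of the groups $\Gamma_{I_b}$. Let $S$ be a finite generating set of $\Gamma_\ZZ$, lift its elements to $\Gamma_\emptyset$, and fix $k\geq1$. Only finitely many relations are needed to express the generators of $\Gamma_\emptyset$ in terms of the lifts. Likewise, only finitely many are needed to identify all the words of length at most $k$ which are equal in $\Gamma_\ZZ$. So, for $b$ large, the lifts generate $\Gamma_{I_b}$, with a ball of radius $k$ of cardinality $|B_S(k)|$.

A translate of $J$ contains $I_b$, so $\Gamma_J$ is a quotient of $\Gamma_{I_b}$ by (\ref{shift}). From (\ref{def}) we get
$$\Ent\Gamma_J\leq\Ent\Gamma_{I_b}\leq\frac1k\log|B_S(k)| .$$
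Taking the infimum over $k$ and $S$ gives $\Ent\Gamma_J\leq\Ent\Gamma_\ZZ$. The opposite inequality holds because $\Gamma_\ZZ$ is a quotient of $\Gamma_J$.

If $J\neq\ZZ$, lemma \ref{indep} and theorem \ref{tight} show that every finite generating set $S'$ of $\Gamma_J$ satisfies $\Ent_{S'}\Gamma_J>\Ent\Gamma_\ZZ=\Ent\Gamma_J$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $n\geq4$, $a>1$ and $h>0$. In section \ref{cusps} we take $\ell$ with $\log(2\ell-1)\geq h$, and then $m$ as in proposition \ref{manifold}. Each $\Gamma_J$ maps onto $F_\ell$, whose algebraic entropy is $\log(2\ell-1)$ by \cite{Gr}. Hence all the numbers $\Ent\Gamma_J$ lie in $\EE(n,a)\cap[h,+\infty)$.

Let $(\lambda_i)_{i\in\NN}$ be an enumeration of the rationals. For $x\in\RR$ we set
$$J_x=\{2^i:\ \lambda_i<x\},\qquad E(x)=\Ent\Gamma_{J_x}.$$
Each $J_x$ is sparse, and $J_x\subsetneq J_{x'}$ when $x<x'$. By proposition \ref{strict} the function $E$ is strictly decreasing. Its points of discontinuity form a countable set, whose complement contains a Cantor set $\mathcal C$. The restriction of $E$ to $\mathcal C$ is continuous and injective, so $E(\mathcal C)$ is a Cantor set.

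If $n\leq3$, a finitely generated fundamental group of an $n$-manifold is finitely presented, by Scott's theorem \cite{Sc} when $n=3$. There are countably many such groups. If $a=1$, the groups in question are finitely generated subgroups of $\mathrm{GL}_{n+1}(\RR)$. Each of them lies in $\mathrm{GL}_{n+1}(\mathbf k)$ for a finitely generated field $\mathbf k$. Up to isomorphism there are countably many such fields, and each is countable, so there are again countably many groups.
\end{proof}

\begin{proof}[Proof of theorem \ref{second}]
By propositions \ref{manifold} and \ref{thick}, every $J\neq\ZZ$ containing arbitrarily long intervals gives a manifold of the required kind. There are continuum many such sets; a set chosen by fair coin tossing is almost surely one of them. By lemma \ref{indep} they give distinct kernels of $\Gamma_\emptyset\to\Gamma_J$. A finitely generated group has only countably many homomorphisms onto a given countable group, so we obtain continuum many isomorphism classes.

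Finally, the surjection $\Gamma_{\NN+1}\to\Gamma_\NN$ is not injective, by lemma \ref{indep}, while $\Gamma_{\NN+1}\cong\Gamma_\NN$ by (\ref{shift}). Hence $\Gamma_\NN$ is not Hopfian.
\end{proof}

\section{Appendix}

We record the curvature computation used in proposition \ref{manifold}; compare \cite{Ka}. Let $s$ be the distance to a point in $\HH^k$, where $k\geq1$ and $\HH^1=\RR$.

\begin{lemma}\label{warp}
Let $(F,g_F)$ be a Riemannian manifold with $|K_F+1|\leq\varepsilon$. Then the metric $g_{\HH^k}+\cosh^2s\,g_F$ on $\HH^k\times F$ satisfies $|K+1|\leq\varepsilon$. It is complete if $g_F$ is complete.
\end{lemma}

\begin{proof}
Completeness is proved in \cite[Lemma 7.2]{BO}. The function $\psi=\cosh s$ is smooth, and satisfies
$$\mathrm{Hess}\,\psi=\psi\,g_{\HH^k},\qquad |\nabla\psi|^2=\psi^2-1 .$$
For a Riemannian metric, let $\mathcal R$ be its curvature tensor of type $(0,4)$ minus the tensor which it would have in constant curvature $-1$. We use the formulas for a warped product \cite[Section 7]{BO}. As the base has curvature $-1$, the first identity shows that $\mathcal R$ vanishes as soon as one argument is tangent to $\HH^k$. The second shows that $\mathcal R=\psi^2\mathcal R_F$ on vectors tangent to $F$.

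Let $X,X'$ be orthonormal vectors, with components $V,V'$ along $F$. Since $|V|_F$ and $|V'|_F$ are at most $1/\psi$, we obtain
$$|K(X,X')+1|\leq\varepsilon\,\psi^2\,|V\wedge V'|_F^2\leq\varepsilon\,\psi^{-2}\leq\varepsilon ,$$
which proves the lemma.
\end{proof}

\begin{thebibliography}{DKL}

\bibitem[Ag]{Ag} I. Agol, Criteria for virtual fibering, J. Topol. 1 (2008).

\bibitem[BCG]{BCG} G. Besson, G. Courtois, S. Gallot, Uniform growth of groups acting on Cartan--Hadamard spaces, J. Eur. Math. Soc. 13 (2011); arXiv:0810.3151.

\bibitem[BO]{BO} R. Bishop, B. O'Neill, Manifolds of negative curvature, Trans. Amer. Math. Soc. 145 (1969).

\bibitem[BM]{BM} B. Bowditch, G. Mess, A 4-dimensional Kleinian group, Trans. Amer. Math. Soc. 344 (1994).

\bibitem[BF]{BF} E. Breuillard, K. Fujiwara, On the joint spectral radius for isometries of non-positively curved spaces and uniform growth, Ann. Inst. Fourier 71 (2021).

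\bibitem[BH]{BH} M. Bridson, A. Haefliger, Metric spaces of non-positive curvature, Springer, 1999.

\bibitem[Da]{Da} M. Davis, The geometry and topology of Coxeter groups, Princeton University Press, 2008.

\bibitem[DKL]{DKL} S. Dey, M. Kapovich, B. Liu, Ping-pong in Hadamard manifolds, M\"unster J. Math. 12 (2019).

\bibitem[Er]{Er} A. Erschler, Growth rates of small cancellation groups, in: Random walks and geometry, de Gruyter, 2004.

\bibitem[Fu]{Fu} K. Fujiwara, The rates of growth in an acylindrically hyperbolic group, Groups Geom. Dyn. 19 (2025).

\bibitem[FS]{FS} K. Fujiwara, Z. Sela, The rates of growth in a hyperbolic group, Invent. Math. 233 (2023).

\bibitem[Gr]{Gr} M. Gromov, Structures m\'etriques pour les vari\'et\'es riemanniennes, edited by J. Lafontaine and P. Pansu, CEDIC, Paris, 1981.

\bibitem[GH]{GH} D. Groves, M. Hull, Homomorphisms to acylindrically hyperbolic groups I: Equationally noetherian groups and families, Trans. Amer. Math. Soc. 372 (2019).

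\bibitem[Ka]{Ka} M. Kapovich, A note on Selberg's Lemma and negatively curved Hadamard manifolds, arXiv:1808.01602.

\bibitem[KP]{KP} M. Kapovich, L. Potyagailo, On the absence of finiteness theorems of Ahlfors and Sullivan for Kleinian groups in higher dimensions, Siberian Math. J. 32 (1991).

\bibitem[KV]{KV} R. Kropholler, F. Vigolo, Finitely generated groups acting uniformly properly on hyperbolic space, Groups Geom. Dyn. 17 (2023).

\bibitem[Le]{Le} I. Leary, Uncountably many groups of type $FP$, Proc. London Math. Soc. 117 (2018).

\bibitem[Os]{Os} D. Osin, Acylindrically hyperbolic groups, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[Sa]{Sa} A. Sambusetti, Growth tightness of free and amalgamated products, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

\bibitem[SS]{SS} R. Sauer, E. Schesler, Non-uniform exponential growth and the decay of growth rates in growing dimensions, arXiv:2605.30163.

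\bibitem[Sc]{Sc} G. P. Scott, Finitely generated 3-manifold groups are finitely presented, J. London Math. Soc. 6 (1973).

\bibitem[Vi]{Vi} E. B. Vinberg, Hyperbolic reflection groups, Russian Math. Surveys 40 (1985).

\bibitem[Wi]{Wi} J. S. Wilson, On exponential growth and uniformly exponential growth for groups, Invent. Math. 155 (2004).

\end{thebibliography}

\end{document}
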